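\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{{\bf R}}
\newcommand{\hY}{{\hat{Y}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\so}{{\mathfrak{so}}}

\title[The local Lorentzian Ferrand-Obata theorem]{A short proof of the local Lorentzian Ferrand-Obata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumitrescu, Frances, Melnick, Pecastaing and Zeghib proved that, on a closed real-analytic Lorentzian manifold which is not conformally flat, every conformal vector field is locally Killing for some metric in the conformal class. We give a short proof. As in their article, a theorem of Frances and Melnick reduces the problem to linearizable singularities. We treat these by elementary means, estimating the length of the null geodesics preserved by the flow. This argument uses neither Cartan connections nor Gromov's theory of rigid structures, and it applies to smooth metrics.
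\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

A group of conformal transformations is \emph{essential} if it preserves no metric in the conformal class. By the theorem of Ferrand \cite{ferrand} and Obata \cite{obata}, the round sphere is, up to conformal equivalence, the only closed Riemannian manifold with an essential conformal group. A local Lorentzian counterpart for conformal vector fields was recently obtained by Dumitrescu, Frances, Melnick, Pecastaing and Zeghib \cite{dfmpz}. The purpose of this article is to give a simpler proof of their theorem.

Throughout, $(M,g)$ is a connected Lorentzian manifold of dimension $n \geq 3$, and $Y$ is a conformal vector field on $M$ with flow $\{\varphi^t\}$.

\subsection{The Lichnerowicz conjecture in Lorentzian signature}

Many closed Lorentzian manifolds have an essential conformal group \cite{frances.essential}. The Lorentzian Lichnerowicz conjecture, which goes back to a question in \cite{dag}, predicts that all of them are conformally flat, that is, locally conformal to Minkowski space. For real-analytic metrics, Frances and Melnick proved this in dimension three when the identity component of the group is essential \cite{fm.3d}, and Melnick and Pecastaing proved it when the fundamental group is finite \cite{mp}. The locally conformally homogeneous case is studied in \cite{lmz}.

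Both the signature and the compactness matter. Frances found closed counterexamples in higher signature \cite{frances.pq}, and Alekseevsky found analytic Lorentzian metrics on $\BR^n$ which are not conformally flat and admit an essential linear flow \cite{aleks}.

\subsection{Statement of the results}

The field $Y$ is \emph{locally inessential} if $M$ is covered by open sets on each of which $Y$ is Killing for some metric conformal to $g$.

\begin{theorem}[{\cite[Thm 1.2]{dfmpz}}]
\label{thm.main}
Suppose that $(M,g)$ is closed, real-analytic and not conformally flat. Then every conformal vector field on $M$ is locally inessential.
\end{theorem}

A \emph{singularity} of $Y$ is a point where it vanishes. It is \emph{linearizable} if $Y$ is a linear vector field in some smooth chart centered there. Under the hypotheses of Theorem \ref{thm.main}, all singularities are linearizable by a result of Frances and Melnick \cite{fm}, stated as Theorem \ref{thm.fm} below. That result is also the starting point of \cite{dfmpz}. It is purely local, and it does not exclude singularities like those of Alekseevsky's examples. Excluding them on a closed manifold is the problem solved in \cite{dfmpz}. We solve it without using analyticity.

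\begin{theorem}
\label{thm.smooth}
Suppose that $(M,g)$ is closed and smooth, and that all singularities of $Y$ are linearizable. Then $Y$ is locally inessential, or some nonempty open subset of $M$ is conformally flat.
\end{theorem}

The proof in \cite{dfmpz} takes place in the Cartan bundle. It uses Gromov's stratification and Frobenius theorems, the extension of local conformal vector fields, the construction of gravitational pp-wave metrics around every point, and a recurrence argument. We replace these by one observation. The $\{\varphi^t\}$-invariant null geodesics are locally the zeros of a vector field on the space of null geodesics, so the implicit function theorem bounds the length, or the area, that they can fill. Apart from Theorem \ref{thm.fm}, we use only textbook facts. The other references below serve to credit ideas.

\section{Reduction to mixed and balanced singularities}
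\label{sec.reduction}

This section follows \cite[Sec 2]{dfmpz}, whose terminology we keep. Recall that conformal flatness is equivalent to the vanishing of the Weyl tensor $W$ if $n \geq 4$, and of the Cotton tensor $C$ if $n=3$. Both are conformally invariant when $W$ is viewed as a two-form with values in endomorphisms and $C$ as a section of $\Lambda^2T^*M \otimes T^*M$.

\subsection{Linear coordinates and homothetic metrics}

\begin{theorem}[Frances-Melnick {\cite[Thm 1.2]{fm}}]
\label{thm.fm}
On a connected real-analytic Lorentzian manifold of dimension $\geq 3$ which is not conformally flat, every singularity of an analytic conformal vector field is analytically linearizable.
\end{theorem}

Conformal vector fields of an analytic metric are analytic, because the conformal Killing equation is of finite type. Moreover, if an analytic metric is conformally flat on a nonempty open set, then $W$, or $C$, vanishes on all of $M$. Thus Theorems \ref{thm.fm} and \ref{thm.smooth} imply Theorem \ref{thm.main}. From now on $g$ is only assumed smooth.

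\begin{lemma}[compare {\cite[Lemma 2.2]{dfmpz}}]
\label{lem.homothetic}
Suppose that in some chart $\sum_i \partial_i Y^i$ is a constant $na$. Let $h$ be the metric conformal to $g$ with $|\det (h_{ij})| = 1$ in this chart. Then $L_Y h = 2ah$.
\end{lemma}

\begin{proof}
We have $L_Yh = 2\sigma h$, where $n\sigma$ is the divergence of $Y$ for the volume of $h$. This volume is the coordinate volume, so $\sigma = a$.
\end{proof}

Applied in a flow box, the lemma makes $Y$ a Killing field near any nonsingular point. At a singularity $p$, write $D_p\varphi^t = e^{tA}$. Then $A = a \Id + S$ with $a \in \BR$ and $S \in \so(T_pM)$. The number $a$ is the \emph{distortion} of $Y$ at $p$. In a linearizing chart $\varphi^t = e^{tA}$ and $\tr A = na$, so the lemma gives a metric $h$ with $L_Yh = 2ah$. If $a=0$, then $Y$ is Killing for $h$.

\subsection{Types of singularities}
\label{ss.types}

We recall the classification of the elements $S$ of $\so(1,n-1)$. Either all eigenvalues of $S$ are purely imaginary, and we put $b=0$; or $S$ has two null eigenlines with real eigenvalues $\pm b \neq 0$, and is skew-symmetric on their Euclidean orthogonal complement. In both cases the eigenvalues of $A$ have real parts
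$$ a+b, \ a, \ \ldots, \ a, \ a-b. $$
A singularity with $a \neq 0$ is called
\begin{enumerate}
\item \emph{contracting} ($a<0$) or \emph{expanding} ($a>0$) if $|b|<|a|$;
\item \emph{mixed} if $|b|>|a|$;
\item \emph{balanced} if $|b|=|a|$.
\end{enumerate}

The next lemma is the linear case of results of Frances \cite{frances.causal,frances.degen}.

\begin{lemma}
\label{lem.contraction}
Let $p$ be a linearizable singularity. If $p$ is contracting or expanding, or if $p$ is balanced and $n=3$, then $p$ has a conformally flat neighborhood.
\end{lemma}

\begin{proof}
Changing $Y$ to $-Y$ if needed, assume $a>0$ and $0 \leq b \leq a$. Then $e^{-tA}$ is bounded for $t \geq 0$, so $p$ has a neighborhood $U$ whose images $\varphi^{-t}(U)$ remain in a compact part of the linearizing chart. For every $\delta>0$, the norm of $e^{-tA}$ is $O(e^{-(a-b-\delta)t})$ on $\BR^n$ and $O(e^{-(2a-b-\delta)t})$ on $\Lambda^2\BR^n$.

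Suppose $n \geq 4$, so that $b<a$. Lowering an index of $W$ with $h$ gives a symmetric bilinear form $W_h$ on $\Lambda^2 TU$. For $t \geq 0$ we have on $U$
\begin{equation}
\label{eq.scaling}
h = e^{2at}(\varphi^{-t})^*h, \qquad W_h = e^{2at}(\varphi^{-t})^*W_h.
\end{equation}
The last expression is $O(e^{-2(a-b-\delta)t})$, so $W_h=0$ on $U$. If $n=3$, then $C = (\varphi^{-t})^*C = O(e^{-(3a-2b-2\delta)t})$, and $3a-2b>0$ gives $C=0$ on $U$.
\end{proof}

\subsection{Summary}

To prove Theorem \ref{thm.smooth}, it remains to find a conformally flat open set when $Y$ has a mixed or a balanced singularity. This is done in Propositions \ref{prop.mixed} and \ref{prop.balanced}. In both cases we follow an orbit which leaves the singularity along a null geodesic, and we show that it has finite length. It therefore ends at a second singularity. In the mixed case that singularity is contracting. In the balanced case it is balanced, and the two local models are incompatible unless the Weyl tensor vanishes.

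\section{The foliation by null geodesics}
\label{sec.foliation}

In this section $M$ is closed. No linearizability is assumed.

\subsection{Invariant leaves}

Let $\pi : E \to M$ be the bundle of pairs $(p,\ell)$, where $\ell$ is a null line in $T_pM$. It is a closed manifold of dimension $2n-2$. Fix a Riemannian metric on $E$. Lengths and Hausdorff measures $\mathcal{H}^k$ will refer to this metric.

A null geodesic lifts to $E$ by its tangent lines, and these lifts are the leaves of a smooth one-dimensional foliation of $E$. (Its leaf space is the classical space of light rays; see \cite{low}.) Unparametrized null geodesics depend only on the conformal class. Hence the foliation is preserved by the flow
$$\hat\varphi^t(p,\ell) = (\varphi^t(p), D_p\varphi^t(\ell)),$$
whose generator we denote by $\hY$. In a foliation chart $(s,z) \in \BR \times \BR^{2n-3}$ with plaques $\{z = \mathrm{const}\}$, this means that
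\begin{equation}
\label{eq.chart}
\hY = \alpha(s,z)\,\partial_s + Z(z)
\end{equation}
for a vector field $Z$ on the space of plaques.

Let $\Sigma \subset E$ be the closed set where $\hY$ is tangent to the foliation. In the chart it is $\{Z=0\}$. For $\xi = (s,z) \in \Sigma$, let $\chi_\xi$ be the characteristic polynomial of the linearization $D_zZ$. A change of foliation chart transforms $Z$ by a local diffeomorphism, so $\chi_\xi$ does not depend on the chart. By (\ref{eq.chart}), $\Sigma$ is a union of leaves, and $\xi \mapsto \chi_\xi$ is continuous on $\Sigma$ and constant on each of these leaves. Therefore, for any polynomial $\chi$,
$$ \Sigma_\chi = \{ \xi \in \Sigma \ : \ \chi_\xi = \chi \} $$
is a compact union of leaves.

\begin{lemma}
\label{lem.measure}
If $0$ has multiplicity $m \geq 0$ as a root of $\chi$, then $\mathcal{H}^{m+1}(\Sigma_\chi) < \infty$.
\end{lemma}

\begin{proof}
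At a point $(s,z)$ of $\Sigma_\chi$, the rank of $D_zZ$ is at least $2n-3-m$. Choose that many components of $Z$ with independent differentials at $z$. Near $z$ their common zeros form an $m$-dimensional submanifold, which contains the zeros of $Z$. So a neighborhood of $(s,z)$ in $\Sigma_\chi$ lies in a compact smooth disc of dimension $m+1$. Finitely many such neighborhoods cover $\Sigma_\chi$.
\end{proof}

\subsection{Singularities along an invariant leaf}

A zero of $\hY$ is a pair $\xi = (p,\ell)$, where $p$ is a singularity of $Y$ and $\ell$ is a null eigenline of $A$. We say that $\xi$ has \emph{type} $(a,b)$ if the distortion at $p$ is $a$ and the eigenvalue of $A$ on $\ell$ is $a+b$. By the next lemma, this $b$ agrees up to sign with that of Section \ref{ss.types}.

\begin{lemma}
\label{lem.spectrum}
Let $\xi$ be a zero of $\hY$ of type $(a,b)$. The eigenvalues of $A$ are $a+b$, $a-b$ and $a+i\theta_j$, for some real numbers $\theta_1, \ldots, \theta_{n-2}$. The roots of $\chi_\xi$ are
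$$ a-b, \qquad a+i\theta_j, \qquad -b+i\theta_j \qquad (1 \leq j \leq n-2). $$
\end{lemma}

\begin{proof}
The skew-symmetric map $S = A - a\Id$ preserves the flag $\ell \subset \ell^\perp \subset T_pM$. It acts by $b$ on $\ell$, hence by $-b$ on $T_pM/\ell^\perp \cong \ell^*$. On the Euclidean space $\ell^\perp/\ell$ it has imaginary eigenvalues $i\theta_j$. This proves the first claim.

The linearization of $\hY$ at $\xi$ preserves the tangent space $\Hom(\ell,\ell^\perp/\ell)$ of the fiber of $\pi$. Its eigenvalues there are $(a+i\theta_j)-(a+b) = -b+i\theta_j$. On the quotient $T_pM$ it induces $A$. By (\ref{eq.chart}), the roots of $\chi_\xi$ are obtained from these $2n-2$ eigenvalues by deleting the one along the leaf. That one is $a+b$, because the tangent line of the leaf projects isomorphically onto $\ell$.
\end{proof}

Suppose that $a+b>0$. Then $\xi$ is a simple repelling zero of the restriction of $\hY$ to the leaf through $\xi$. We call each of the two orbits adjacent to $\xi$ in this leaf a \emph{ray from $\xi$}. A ray lies in $\Sigma_{\chi_\xi}$ and tends to $\xi$ as $t \to -\infty$. In particular it is not periodic, so it is an injective curve.

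The exchange of $a$ and $b$ in the next statement appears in the proof of \cite[Prop 4.2]{dfmpz}, where it is obtained by developing into the Einstein universe. See also \cite[Sec 12]{derdzinski} on singularities joined by a null geodesic.

\begin{proposition}
\label{prop.endpoint}
Let $\xi$ be a zero of $\hY$ of type $(a,b)$ with $a+b>0$. A ray from $\xi$ of finite length converges, as $t \to +\infty$, to a zero of $\hY$ of type $(-b,-a)$.
\end{proposition}

\begin{proof}
Since $E$ is compact, the leaf has a unit speed parametrization $c : \BR \to E$, possibly periodic, such that $c(0) = \xi$ and the ray is $c((0,L))$, where $L$ is its length. Write $\hY(c(s)) = \alpha(s)c'(s)$. Then $\alpha>0$ on $(0,L)$, and $\alpha(L)=0$ because the ray is a whole orbit. So the ray converges to a zero $\bar\xi = c(L)$, whose type $(\bar a,\bar b)$ satisfies $\bar a+\bar b = \alpha'(L) \leq 0$.

The two zeros lie on the same leaf, so $\chi_{\bar\xi} = \chi_\xi$. By Lemma \ref{lem.spectrum}, the real parts of the roots add up to $(n-1)(a-b)$, whence $\bar a-\bar b = a-b$. Deleting this common root and comparing the other real parts gives $\{\bar a,-\bar b\} = \{a,-b\}$. Thus $(\bar a,\bar b)$ is $(a,b)$ or $(-b,-a)$, and the sign of $\bar a+\bar b$ excludes the first.
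\end{proof}

\section{A mixed singularity forces a contracting one}
\label{sec.mixed}

The idea of passing from a mixed singularity to a contracting one along a null geodesic comes from \cite[Sec 5.2]{mp} and \cite[Sec 4]{dfmpz}. There the second singularity is produced by Gromov's stratification, for analytic metrics.

\begin{proposition}
\label{prop.mixed}
Let $M$ be closed, and suppose that $Y$ has a mixed singularity. Then $Y$ or $-Y$ has a contracting singularity. If all singularities of $Y$ are linearizable, some nonempty open subset of $M$ is conformally flat.
\end{proposition}

\begin{proof}
Change the sign of $Y$ if needed so that the distortion at the mixed singularity is positive, and take the null eigenline with the larger eigenvalue. This gives a zero $\xi$ of $\hY$ of type $(a,b)$ with $b>a>0$. By Lemma \ref{lem.spectrum}, $0$ is not a root of $\chi_\xi$. By Lemma \ref{lem.measure}, a ray from $\xi$ has finite length. By Proposition \ref{prop.endpoint}, it ends at a zero of type $(-b,-a)$, which lies over a contracting singularity. The last claim follows from Lemma \ref{lem.contraction}.
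\end{proof}

\section{Local geometry at a linear balanced singularity}
\label{sec.local}

Let $n \geq 4$, and let $p$ be a linearizable balanced singularity. Multiplying $Y$ by a constant, we make the distortion equal to $1$. By Section \ref{ss.types}, there are coordinates $(u,x,v) \in \BR \times \BR^{n-2} \times \BR$ centered at $p$ in which
\begin{equation}
\label{eq.flow}
\varphi^{-t}(u,x,v) = (u, \ e^{-t}R^{-t}x, \ e^{-2t}v), \qquad t \geq 0,
\end{equation}
where $\{R^t\}$ is a one-parameter group of rotations. We work on a small box $U = \{|u|,|x|,|v|<\epsilon\}$, relatively compact in the chart, which these maps send into itself. Let $h$ be the metric of Lemma \ref{lem.homothetic}. Then $L_Yh=2h$, and (\ref{eq.scaling}) holds with $a=1$.

We will detect the curvature by a quartic form on $TM$, similar to the Bel-Robinson tensor:
$$ B(w) = \tr (J_w^2), \qquad \text{where } J_w = W(\,\cdot\,,w)w. $$
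It is defined on all of $M$, and it is invariant under conformal transformations.

Scaling arguments like the following go back to Alekseevsky \cite{aleks}, who used them to obtain plane wave metrics. We need only three simple consequences of scaling.

\begin{lemma}
\label{lem.local}
The following hold on $U$.
\begin{enumerate}
\item The field $\partial_v$ is null, $\partial_v^\perp = \ker du$, and the $v$-lines are null geodesics.
\item The function $f = h(Y,Y)$ satisfies $\partial_v f = 0$, and $f>0$ where $x \neq 0$.
\item $B = \beta(u)\,du^4$ for a smooth function $\beta$. If $\beta \equiv 0$, then $U$ is conformally flat.
\end{enumerate}
\end{lemma}

\begin{proof}
All limits are taken as $t \to +\infty$.

(1) For $w \in \ker du$, equations (\ref{eq.scaling}) and (\ref{eq.flow}) give $h(\partial_v,w) = O(e^{2t}e^{-2t}e^{-t})$, so $h(\partial_v,w)=0$. Hence $\partial_v^\perp = \ker du$, which contains $\partial_v$. The gradient of $u$ is thus a null vector field tangent to the $v$-lines, and a gradient of constant norm is a geodesic vector field.

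(2) By (\ref{eq.scaling}), $f = e^{2t} f \circ \varphi^{-t}$. Differentiating gives $\partial_vf = (\partial_vf) \circ \varphi^{-t}$, which tends to $\partial_vf(u,0,0)$. This limit is zero because $f$ is quadratic in $Y$ and $Y(u,0,0)=0$. Where $x \neq 0$, the vector $Y$ lies in $\partial_v^\perp \setminus \BR\partial_v$, so it is spacelike.

(3) For a vector $w$ at $(u,x,v)$, the vectors $D\varphi^{-t}(w)$ tend to $du(w)\,\partial_u$ at $(u,0,0)$. Since $B$ is invariant, $B(w) = \beta(u)\,du(w)^4$, where $\beta(u)$ is the value of $B(\partial_u)$ at $(u,0,0)$.

Let $P^t$ be $e^t$ times the map induced by $e^{-tA}$ on $\Lambda^2\BR^n$. For $y \in U$ and bivectors $\omega_1, \omega_2$, equation (\ref{eq.scaling}) reads
$$ (W_h)_y(\omega_1,\omega_2) = (W_h)_{\varphi^{-t}(y)}(P^t\omega_1,P^t\omega_2). $$
The maps $P^t$ are bounded, so $W_h$ vanishes on $U$ as soon as it vanishes along the $u$-axis. Moreover $P^t\omega \to 0$ for every coordinate bivector $\omega$ other than the $\partial_u \wedge \partial_{x_i}$. So the only components of $W_h$ which can be nonzero are
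$$ W_h(\partial_u \wedge \partial_{x_i}, \partial_u \wedge \partial_{x_j}) = \pm h(J\partial_{x_i},\partial_{x_j}), \qquad J = J_{\partial_u}. $$
In particular the self-adjoint endomorphism $J$ kills $\partial_v$, as well as $\partial_u$. By (1) these two vectors span a Lorentzian plane, so $J$ restricts to a symmetric endomorphism of its Euclidean orthogonal complement. If $\beta \equiv 0$, then along the $u$-axis $\tr(J^2)=0$, hence $J=0$, hence $W_h=0$.
\end{proof}

\section{A balanced singularity forces conformal flatness}
\label{sec.balanced}

\begin{proposition}
\label{prop.balanced}
Let $M$ be closed, and suppose that all singularities of $Y$ are linearizable. If one of them is balanced, then it has a conformally flat neighborhood.
\end{proposition}

By Lemma \ref{lem.contraction} we may assume $n \geq 4$, and we take up the notation of Section \ref{sec.local}. By Lemma \ref{lem.local} (3), it suffices to prove that $\beta \equiv 0$. Suppose instead that $\beta$ has no zero on some compact interval $I \subset (-\epsilon,\epsilon)$ of positive length.

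\subsection{Some ray has finite length}

For $u \in I$, the pair $\xi_u = ((u,0,0),\BR\partial_v)$ is a zero of $\hY$ of type $(1,1)$. The matrix $A$ is the same at all points of the $u$-axis. By Lemma \ref{lem.spectrum}, the polynomial $\chi = \chi_{\xi_u}$ is therefore independent of $u$, and $0$ is a simple root of it. Lemma \ref{lem.measure} gives $\mathcal{H}^2(\Sigma_\chi)<\infty$.

Fix $v_0 \in (0,\epsilon)$, put $y_u = (u,0,v_0)$, and define
$$ F : I \times \BR \to E, \qquad F(u,t) = \hat\varphi^t(y_u,\BR\partial_v). $$
By (\ref{eq.flow}) and Lemma \ref{lem.local} (1), the curve $F(u,\cdot)$ is a ray from $\xi_u$. Thus $F$ takes values in $\Sigma_\chi$. It is injective, since these rays are injective curves with distinct limits as $t \to -\infty$.

The form $B$ prevents the rays from approaching each other. Indeed, for every $r \in \BR$, the invariance of $B$ and the equation $du(Y)=0$ give
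$$ B\big(\pi_*(\partial_uF + r\,\partial_tF)\big) = B\big(D_{y_u}\varphi^t(\partial_u + rY)\big) = \beta(u). $$
Since $E$ is compact, $B \circ \pi_*$ is bounded on its unit vectors. As $|\beta|$ is bounded away from zero on $I$, there is $\kappa>0$ such that $|\partial_uF + r\,\partial_tF| \geq \kappa$ for all $u$, $t$ and $r$. It follows that $|\partial_uF \wedge \partial_tF| \geq \kappa\,|\partial_tF|$. By the area formula,
$$ \kappa \int_I \int_\BR |\partial_tF|\,dt\,du \ \leq \ \int_I \int_\BR |\partial_uF \wedge \partial_tF|\,dt\,du \ \leq \ \mathcal{H}^2(\Sigma_\chi) \ < \ \infty. $$
Hence the ray $F(u_0,\cdot)$ has finite length for some $u_0 \in I$. Put $y = y_{u_0}$.

\subsection{The two ends of the ray are incompatible}

By Proposition \ref{prop.endpoint}, this ray ends at a zero of type $(-1,-1)$. So $\varphi^t(y)$ converges to a point $q$ which is a balanced singularity of $-Y$ with distortion $1$. Apply Section \ref{sec.local} to $-Y$ at $q$. We obtain coordinates $(\bar u,\bar x,\bar v)$ and a metric $\bar h$ on a neighborhood $\bar U$ of $q$, with $L_Y\bar h = -2\bar h$.

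Choose $T$ with $\varphi^T(y) \in \bar U$, and pull back these coordinates and this metric by $\varphi^T$, keeping their names. They are now defined near $y$. Because $\varphi^T$ preserves $Y$ and the conformal class, they still satisfy $L_Y\bar h=-2\bar h$ and the conclusions of Lemma \ref{lem.local}. On a small neighborhood $V \subset U$ of $y$, we then have
$$ \bar\beta(\bar u)\,d\bar u^4 = B = \beta(u)\,du^4 \neq 0. $$
Thus $\ker d\bar u = \ker du$ on $V$. Taking orthogonal complements shows that $\partial_{\bar v}$ and $\partial_v$ are collinear. (This step plays the role of the uniqueness of the polarization in \cite[Sec 5.3]{dfmpz}, which is due to Pecastaing \cite{pecastaing}.)

Write $\bar h = e^{2\lambda}h$ on $V$. By Lemma \ref{lem.local} (2), the field $\partial_v$ annihilates both $h(Y,Y) = f$ and $\bar h(Y,Y) = e^{2\lambda}f$. Since $f$ is nonzero on a dense subset of $V$, it follows that $\partial_v\lambda = 0$ on $V$. At $y$ we have $Y = 2v_0\,\partial_v$, so $d\lambda(Y)$ vanishes at $y$. On the other hand,
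$$ -2\bar h = L_Y(e^{2\lambda}h) = (2\,d\lambda(Y) + 2)\,\bar h, $$
so $d\lambda(Y) = -2$ throughout $V$. This contradiction proves Proposition \ref{prop.balanced}, and with it Theorems \ref{thm.smooth} and \ref{thm.main}. \qed

\begin{remark}
Both steps need $B \neq 0$. The flow $(u,e^tx,e^{2t}v)$ of Minkowski space descends to the Hopf manifold $(\BR^n \setminus \{0\})/\langle 2\Id \rangle$, where the rays above have infinite length. It also extends to the Einstein universe, where each of them joins two balanced singularities.
\end{remark}

\begin{thebibliography}{DFMPZ25}

\bibitem[Ale85]{aleks}
D. Alekseevsky, \emph{Self-similar Lorentzian manifolds}, Ann. Global Anal. Geom. \textbf{3} (1985), 59--84.

\bibitem[DG91]{dag}
G. D'Ambra and M. Gromov, \emph{Lectures on transformation groups: geometry and dynamics}, Surveys in Differential Geometry \textbf{1} (1991), 19--111.

\bibitem[Der11]{derdzinski}
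A. Derdzinski, \emph{Zeros of conformal fields in any metric signature}, Classical Quantum Gravity \textbf{28} (2011), 075011; arXiv:1011.5524.

\bibitem[DFMPZ25]{dfmpz}
S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing and A. Zeghib, \emph{A local Lorentzian Ferrand-Obata theorem for conformal vector fields}, arXiv:2511.03713 (2025).

\bibitem[Fra05]{frances.essential}
C. Frances, \emph{Sur les vari\'et\'es lorentziennes dont le groupe conforme est essentiel}, Math. Ann. \textbf{332} (2005), 103--119.

\bibitem[Fra07]{frances.causal}
C. Frances, \emph{Causal conformal vector fields, and singularities of twistor spinors}, Ann. Global Anal. Geom. \textbf{32} (2007), 277--295.

\bibitem[Fra12]{frances.degen}
C. Frances, \emph{D\'eg\'en\'erescence locale des transformations conformes pseudo-riemanniennes}, Ann. Inst. Fourier \textbf{62} (2012), 1627--1669.

\bibitem[Fra15]{frances.pq}
C. Frances, \emph{About pseudo-Riemannian Lichnerowicz conjecture}, Transform. Groups \textbf{20} (2015), 1015--1022.

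\bibitem[FM13]{fm}
C. Frances and K. Melnick, \emph{Formes normales pour les champs conformes pseudo-riemanniens}, Bull. Soc. Math. France \textbf{141} (2013), 377--421; arXiv:1008.3781.

\bibitem[FM23]{fm.3d}
C. Frances and K. Melnick, \emph{The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds}, J. Reine Angew. Math. \textbf{803} (2023), 183--218.

\bibitem[LMZ26]{lmz}
T. Leistner, L. Mehidi and A. Zeghib, \emph{Locally conformally homogeneous Lorentzian spaces}, arXiv:2602.02723 (2026).

\bibitem[LF71]{ferrand}
J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. \textbf{39} (1971), no. 5.

\bibitem[Low89]{low}
R. J. Low, \emph{The geometry of the space of null geodesics}, J. Math. Phys. \textbf{30} (1989), 809--811.

\bibitem[MP22]{mp}
K. Melnick and V. Pecastaing, \emph{The conformal group of a compact simply connected Lorentzian manifold}, J. Amer. Math. Soc. \textbf{35} (2022), 81--122.

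\bibitem[Oba71]{obata}
M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem[Pec17]{pecastaing}
V. Pecastaing, \emph{Essential conformal actions of $\mathrm{PSL}(2,\BR)$ on real-analytic compact Lorentz manifolds}, Geom. Dedicata \textbf{188} (2017), 171--194.

\end{thebibliography}

\end{document}
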